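# A device-independent extensible protocol for quantum secret sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents a protocol with which a spymaster shares a classical secret among her agents while trusting neither the source of entanglement, nor the measuring devices, nor any forbidden coalition of agents. It supports every monotone access structure and leaves the moment of release to the spymaster. We prove composable security against general attacks and devices with memory, with a finite-size bound that does not contain the number of players. With noiseless GHZ tuples the rate tends to one secret bit per tuple, which is optimal. With encoded tuples, still measured one qubit at a time, each player needs a constant number of qubits per secret bit at any error rate up to 11% per qubit, however many players take part. In contrast, every protocol that consumes unencoded noisy GHZ tuples has a rate exponentially small in the number of players.

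**Keywords:** quantum secret sharing, device independence, participant attacks, GHZ states, Mermin game.

## 1 Introduction

Quantum networks are beginning to deliver multipartite entanglement at rates useful for cryptography [1]. Their users will rarely build the sources or detectors on which they depend. A protocol for such a network should therefore remain secure on hardware supplied by an opponent, and remain efficient as the network grows.

Both demands are severe for secret sharing, because the opponent may also be a player. We view the task as a game of $n$ players, in which the spymaster Alice holds an $m$-bit message $\mathbf s$ for her $n-1$ agents. Authorized groups must be able to read it, and forbidden groups must learn nothing. One forbidden group consists of double agents working for the eavesdropper Eve. Alice does not know which, so the double agents take part in the very tests that are meant to expose Eve.

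Quantum secret sharing (QSS) with GHZ states originates with Hillery, Bužek and Berthiaume [2], and attacks by participants were noticed at once [3]. For trusted measurements, composable security against such attacks was proved by Memmen, Eisert and Walk [4] and recently evaluated experimentally [1]. The SEQSS protocol of Ampatzis and Andronikos [5], which is our starting point, spends one GHZ tuple per bit, treats all agents alike, and lets Alice decide when the secret is opened. It leaves a full security analysis open, and we shall see that an untrusted source can read its secret.

Device-independent QSS was proposed in [6, 7]. Woodhead, Bourdoncle and Acín [8] then showed how a dishonest participant can defeat the usual Mermin test, and judged that approach unlikely to work. Moreno et al. [9] used the Svetlichny inequality to bound a dishonest receiver's guessing probability in a single round, and Murta and Baccari [10] self-tested GHZ states with dishonest parties. Recent three-party protocols improve asymptotic rates and noise thresholds [11–13]. These protocols need all agents for reconstruction, and their thresholds concern the joint parity of a tuple, in which the errors of all players accumulate. One can avoid the accumulation by running key distribution with every agent separately, but Alice's cost per secret bit then grows at least linearly in $n$.

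**Contribution.** We introduce the Device-independent Extensible QSS protocol, DEQSS$_n$. Its central idea is to test the devices with questions that are themselves a secret sharing of Alice's measurement basis, issued only after the devices are sealed. One such test serves against all forbidden coalitions.

1. **Security.** For every binary linear sharing scheme, we prove finite-size device-independent security against general attacks by any forbidden coalition (Theorem 1). The underlying entropy bound is exact (Lemma 1).
2. **Extensibility.** The tolerated noise per qubit and Alice's cost per secret bit are independent of $n$. Each agent's cost is within a constant factor of his classical share size, and is thus constant for threshold schemes (Theorem 2).
3. **Comparison.** The noiseless rate is optimal. Under fixed noise, the rate is exponentially larger in $n$ than that of any protocol on unencoded GHZ tuples, even one with trusted devices and arbitrary post-processing (Proposition 1).

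To our knowledge, neither 1 nor 2 has previously been obtained for device-independent QSS.

Several ingredients are borrowed. States built from linear schemes appear in [14], and Mermin's argument and its extension to codewords in [15]. Our entropy function is the one known for CHSH [16]. Multipartite bounds against an outsider are in [17], and Rényi bounds for CHSH in [18]. The weighted potential in our proof follows [19], the tilted state comes from entropy accumulation [20], and the use of interpolation follows [21, 22]. Testing one copy conditioned on earlier outcomes appears in [23]. Measuring CSS codes qubit by qubit and decoding classically is standard [24].

### 1.1 Organization

Section 2 gives the background on states and entropies. Section 3 presents the protocol, first for three players and then for $n$, and establishes its security, its cost and the comparison. Section 4 closes with an example and the limitations.

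## 2 Background on GHZ states and entropies

Logarithms are binary and $h$ is the binary entropy. For a bit string $\mathbf v$, we write $|\mathbf v|$ for its weight and $X(\mathbf v)$, $Y(\mathbf v)$, $Z(\mathbf v)$ for the product of the corresponding Pauli operators over its support.

### 2.1 From GHZ tuples to sharing states

A *linear scheme* is a subspace
$$W\subseteq \mathbb F_2^{r}\oplus\mathbb F_2^{r_0}\oplus\dots\oplus\mathbb F_2^{r_{n-2}} .$$
A vector $\mathbf w\in W$ is a sharing of the secret $\mathbf w_A\in\mathbb F_2^r$, in which Agent$_j$ holds $\mathbf w_j$. We put $D=\sum_j r_j$. A set of agents is *authorized* if its shares determine the secret. It is *forbidden* if every secret has a sharing that vanishes on it. We require the set of all agents to be authorized and the empty set to be forbidden. Every nontrivial monotone access structure has such a scheme [25].

The *sharing state* of $W$ is
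$$|\Psi_W\rangle=\frac1{\sqrt{|W^\perp|}}\sum_{\mathbf g\in W^\perp}|\mathbf g\rangle=\frac1{\sqrt{|W|}}\sum_{\mathbf w\in W}H^{\otimes(r+D)}|\mathbf w\rangle .\tag{2.1}$$
It is fixed by $X(\mathbf g)$ for $\mathbf g\in W^\perp$ and by $Z(\mathbf w)$ for $\mathbf w\in W$. Measuring every qubit in the $X$ basis gives a uniformly random sharing. In the *parity scheme*, $W$ consists of the $n$-bit strings of even weight and (2.1) is $|GHZ_n\rangle$.

We call $W$ *balanced* if every forbidden set lies in a forbidden set whose complement is also forbidden. The parity scheme is balanced for $n\ge3$. So is Shamir's scheme [25] over $\mathbb F_{2^r}$, where $2^r\ge n$ and $r_j=r$, if its threshold is at least $(n+1)/2$.

Any scheme becomes balanced when we add an *escrow* agent. He holds a random $\mathbf v\in\mathbb F_2^r$, while the original agents share $\mathbf w_A\oplus\mathbf v$. Every set without the escrow is then forbidden, and so is the escrow together with any originally forbidden set. These two facts give balance. Alice can play the escrow with a second isolated device and publish his shares when she releases the secret. This restores the original access structure, and the security analysis simply counts the escrow as dishonest. Hence we consider only balanced schemes.

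### 2.2 Entropic tools

Let $1<\alpha\le2$ and $\delta=1-1/\alpha$. For a state $\sigma$ and a positive operator $\rho$ supported within it, define
$$\mathcal Q(\rho\|\sigma)=\operatorname{Tr}\big(\sigma^{-\delta/2}\rho\,\sigma^{-\delta/2}\big)^{\alpha}.$$
All powers are taken on supports. We use four known facts.

* **(F1)** Applying one channel to both arguments does not increase $\mathcal Q$ [21].
* **(F2)** If $0\le M\le M'$, then $\operatorname{Tr}M^\alpha\le\operatorname{Tr}M M'^{\,\alpha-1}$, by operator monotonicity. From this and from convexity,
$$\sum_{j=1}^J\mathcal Q(\rho_j\|\sigma)\le \mathcal Q\Big(\sum_{j=1}^J\rho_j\Big\|\sigma\Big)\le J^{\alpha-1}\sum_{j=1}^J\mathcal Q(\rho_j\|\sigma).$$
* **(F3)** For a projector $P$, the map $\omega\mapsto\operatorname{Tr}(P\omega^{1/\alpha}P)^\alpha$ is concave on positive operators [26].
* **(F4)** Apply a public, uniformly random binary matrix with $m$ rows to the classical part of $\sum_{\mathbf a}|\mathbf a\rangle\langle\mathbf a|\otimes\rho^{\mathbf a}$. For any admissible $\sigma$, the output is within trace distance $2^{\delta m}\big(\sum_{\mathbf a}\mathcal Q(\rho^{\mathbf a}\|\sigma)\big)^{1-\delta}$ of a uniform independent string [22, main theorem]. By homogeneity this also holds for subnormalized states.

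Let $f_*=(2-\sqrt2)/4$. Put $t(f)=\sqrt{2(1-2f)^2-1}$ for $0\le f\le f_*$, and $t(f)=0$ for $f_*\le f\le1$. Define
$$\eta(f)=1-h\Big(\frac{1+t(f)}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{t(f)^{2j}}{2j(2j-1)} .\tag{2.2}$$
Since $t(f)^2$ is convex and nonincreasing, so is $\eta$. Moreover $\eta(0)=1$, and the first term of the series gives $-\eta'(f)\ge4(1-2f)/\ln 2>4$ on $(0,f_*)$.

## 3 The Device-independent Extensible QSS protocol

We first explain why a test is needed. In SEQSS [5], Alice applies $Z(\mathbf s)$ to her register, everyone measures in the $X$ basis, and Alice announces her outcome. A dishonest source can send $X$ eigenstates with random labels $\mathbf a',\mathbf y_0,\dots,\mathbf y_{n-2}$ whose sum is zero. The outcomes have exactly the honest distribution, but Alice announces $\mathbf a'\oplus\mathbf s$, and the source learns $\mathbf s$.

Our game is played under the following rules.

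* Eve, the source and a fixed forbidden set of agents form one quantum adversary, who has built all the devices. Dimensions are finite but unbounded, and devices may keep quantum memory throughout.
* An honest player's device receives systems from the adversary only in Phase 0 below. Otherwise it is isolated from the adversary and from all other devices. It only takes inputs from its owner and returns outputs to its owner. A missing output counts as zero.
* Alice has private randomness, and the honest players' classical processing is trusted. Classical messages are authenticated and follow a fixed schedule.
* Alice shares a short one-time pad with each agent. Its length will be independent of $m$.

The parameters are the number $N$ of blocks, the number $k$ of Alice's outputs per block, an integer $1\le T<N/2$, and a tolerance $f_0\in(0,f_*)$. We put $\gamma=T/N$. Table 1 names the systems.

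| Abbreviation | Full name |
|---|---|
| $\mathsf A$ | Alice's device |
| $\mathsf B$ | The devices and records of all honest agents |
| $\mathsf E$ | Everything held by Eve, the source and the double agents |

*Table 1. The systems used in the analysis.*

### 3.1 The 3-player DEQSS$_3$ protocol

Alice has two agents, Bob and Charlie. Phases 0–2 are repeated for each of the $N$ blocks. The quantum operations describe honest equipment and are not assumed in the security proof.

**Phase 0 (distribution).** The source distributes $k$ GHZ triplets. Every player seals the device and confirms this to Alice.

**Phase 1 (choice).** Alice then declares a *test block* with probability $\gamma$, and a *key block* otherwise. Her own device is not told the type.

**Phase 2 (measurement).** Alice gives her device $k$ input bits, each only after it has answered the previous one. Input 0 asks for an $X$ measurement of the next qubit and input 1 for a $Y$ measurement.

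* In a key block all her inputs are 0. The agents measure $X$ on every qubit and keep the outcomes as their shares.
* In a test block she announces a uniform position $i\in\{1,\dots,k\}$ to the agents. She draws uniform bits $y,z$ and sends them, under the pads, to Bob and Charlie respectively. Her own input is $x=y\oplus z$ at position $i$ and 0 elsewhere. The agents measure qubit $i$ as their bits dictate and return the answers $b,c$ under the pads. With $a$ her $i$-th output, the test is passed if
$$a\oplus b\oplus c=(x+y+z)/2 \bmod 2.\tag{3.1}$$
Alice keeps the verdict to herself.

**Phase 3 (decision).** Alice aborts if more than $f_0T$ tests fail. She also aborts, at once, if a $(2T+1)$-th test is drawn. Otherwise her raw key $\mathbf a$ consists of her $K=k(N-2T)$ outputs in the first $N-2T$ key blocks.

**Phase 4 (release).** At a time of her choice, Alice draws three uniformly random binary matrices $M_1,M_2,M_3$. She publishes them together with
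$$M_1\mathbf a,\qquad M_2\mathbf a,\qquad \mathbf s\oplus M_3\mathbf a .$$
The *syndrome* $M_1\mathbf a$ and the *tag* $M_2\mathbf a$ have $\lambda$ bits in total. An authorized set combines its shares into an estimate of $\mathbf a$, and seeks the unique string within distance $f_0K$ of the estimate that has the right syndrome. If this string exists and has the right tag, the agents use it to unmask $\mathbf s$. Otherwise they report failure.

Nothing depends on $\mathbf s$ before Phase 4, so Alice keeps the privilege she has in [5].

The protocol is *$\varepsilon$-secret* if, for every adversary,
$$\tfrac12\big\|\rho^{\rm acc}_{\mathsf M\mathsf E}-2^{-m}I\otimes\rho^{\rm acc}_{\mathsf E}\big\|_1\le\varepsilon .\tag{3.2}$$
Here $\mathsf M$ holds the mask $M_3\mathbf a$, the system $\mathsf E$ includes the matrices, syndrome and tag, and the states are subnormalized to the event of no abort. This is the usual composable criterion [27].

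The protocol is *$\varepsilon$-correct* if an authorized set, whose pooled strings are fixed before Phase 4, outputs a wrong message with probability at most $\varepsilon$. A tag of $\lceil\log(1/\varepsilon)\rceil$ bits guarantees this for arbitrary devices, because the decoded string is independent of $M_2$. It is *$\varepsilon$-complete* if, when everyone is honest, any given authorized set obtains $\mathbf s$ with probability at least $1-\varepsilon$.

The order of the phases matters. The attacks in [8, 9] let the double agent correlate his question with the source or exploit the other players' announcements. Here he can do neither.

Since $(x+y+z)/2=y\oplus z\oplus yz$, adding $y$ to $b$ and $z$ to $c$ turns (3.1) into the Mermin game in the form
$$x=y\oplus z,\qquad a\oplus b\oplus c=yz .\tag{3.3}$$
The next lemma bounds what Charlie knows about Alice's output when he is able to win this game but keeps his system unmeasured.

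**Lemma 1.** *Suppose that on some state of $\mathsf{ABE}$ the game (3.3) is lost with probability at most $f$, with Charlie measuring $\mathsf E$. Let $\pi$ be the state of $\mathsf E$, and $\pi^a$ its subnormalized part in which Alice's device answers $a$ to input 0. Then*
$$\sum_a\mathcal Q(\pi^a\|\pi)\le1-\delta\,\eta(f)\ln2+\delta^2 .\tag{3.4}$$
*Consequently $H(a|\mathsf E)\ge\eta(f)$, and equality is attained for every $f\le f_*$.*

*Proof.* Enlarge $\mathsf A$ and $\mathsf B$ so that their measurements are projective and the state is a pure vector $\psi$. Let $\omega$ be its marginal on $\mathsf{AB}$, and let $P_0,P_1$ be Alice's projectors for input 0. By the Schmidt decomposition, $\pi^{-\delta/2}\psi$ has marginal $\omega^{1/\alpha}$ on $\mathsf{AB}$. The two marginals of $P_a\pi^{-\delta/2}\psi$ have the same nonzero spectrum, so the left side of (3.4) equals
$$\Gamma(\omega)=\sum_a\operatorname{Tr}(P_a\omega^{1/\alpha}P_a)^\alpha .$$

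By Jordan's lemma, after padding one-dimensional blocks, $\mathsf A$ and $\mathsf B$ are direct sums of qubits on which the observables are
$$A_0=B_0=X,\qquad A_1=X\cos\varphi_A+Y\sin\varphi_A,\qquad B_1=X\cos\varphi_B+Y\sin\varphi_B .$$
Consider a pair $j$ of such qubits, of weight $\mu_j$ and conditional losing probability $f_j$, so that $\sum_j\mu_jf_j\le f$. If $C_0,C_1$ are Charlie's observables, of norm at most one, then
$$4(1-2f_j)=\langle S_0C_0+S_1C_1\rangle,\qquad S_0=A_0B_0+A_1B_1,\quad S_1=A_1B_0-A_0B_1 .$$

Both $S_z$ commute with $Z\otimes Z$. Put $\varphi_\pm=(\varphi_A\pm\varphi_B)/2$. On the eigenspace $Z\otimes Z=\pm1$ they are off-diagonal, and their absolute values are the scalars $|S_0|=2|\cos\varphi_\pm|$ and $|S_1|=2|\sin\varphi_\mp|$. Writing $t_j=\langle Z\otimes Z\rangle$ and $p=(1+t_j)/2$, we obtain
$$\begin{aligned}2(1-2f_j)&\le p|\cos\varphi_+|+(1-p)|\sin\varphi_+|+p|\sin\varphi_-|+(1-p)|\cos\varphi_-|\\&\le2\sqrt{p^2+(1-p)^2}=\sqrt{2(1+t_j^2)} .\end{aligned}\tag{3.5}$$
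Therefore $|t_j|\ge t(f_j)$.

The function $\Gamma$ is homogeneous of degree one, concave by (F3), and invariant under unitaries that permute $P_0,P_1$. Average $\omega$ over independent phases on the pairs $j$, and then over the group generated by $Z\otimes I$, $I\otimes Z$ and $X\otimes X$. This cannot decrease $\Gamma$, and it produces $\bigoplus_j\mu_j(I+t_jZ\otimes Z)/4$. Since $P_a(Z\otimes Z)P_a=0$,
$$\Gamma(\omega)\le\sum_j\mu_j\,\phi_j(\delta)^\alpha,\qquad \phi_j(\delta)=\tfrac12\big[(1+t_j)^{1-\delta}+(1-t_j)^{1-\delta}\big]\le1 .$$
We have $\phi_j(0)=1$ and $\phi_j'(0)=-\big(1-h(\tfrac{1+t_j}2)\big)\ln2\le-\eta(f_j)\ln2$. On $[0,\tfrac12]$ we also have $\phi_j''\le\tfrac12(2\ln^22+16e^{-2})<2$. Thus $\phi_j^\alpha\le\phi_j\le1-\delta\eta(f_j)\ln2+\delta^2$. Convexity and monotonicity of $\eta$ give (3.4), and the limit $\delta\to0$ gives the entropy bound.

For equality, take $\omega=(I+t(f)Z\otimes Z)/4$ and give Charlie its canonical purification. Choose $\varphi_\pm$ with $\cos\varphi_+=\sin\varphi_-=p/\sqrt{p^2+(1-p)^2}$, and let $C_z$ be the transpose of $\operatorname{sign}S_z$. Because $S_z$ commutes with $\omega$, we get $\langle S_zC_z\rangle=\operatorname{Tr}\omega|S_z|$. So (3.5) is an equality and the losing probability is $f$. Finally,
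$$H(a|\mathsf E)=H\Big(\sum_aP_a\omega P_a\Big)-H(\omega)=2-(1+h(p))=\eta(f).\qquad\blacksquare$$

### 3.2 The $n$-player DEQSS$_n$ protocol

Now let $W$ be any balanced scheme. Phases 1, 3 and 4 are unchanged.

In Phase 0 the source distributes $k_0$ copies of $|\Psi_W\rangle$, so Alice receives $k=rk_0$ qubits. In a key block everyone measures $X$, and by (2.1) the agents obtain sharings of Alice's outputs.

In a test block, the position $i$ specifies a copy and a unit vector $\mathbf e\in\mathbb F_2^r$. Since the agents together are authorized, there is a vector $\mathbf g\in W^\perp$ with $\mathbf g_A=\mathbf e$. One such vector is fixed publicly for each $\mathbf e$. The test runs as follows.

1. Alice draws a uniform bit $x$ and a uniform sharing $\mathbf w\in W$ of the secret $x\mathbf e$. She sends $\mathbf w_j$ to Agent$_j$ under their pad. Her own input is $x$ at position $i$ and 0 elsewhere.
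2. Each qubit of the chosen copy is assigned $I$, $X$, $Y$ or $Z$, according as its bits in $(\mathbf g,\mathbf w)$ are $(0,0)$, $(1,0)$, $(1,1)$ or $(0,1)$. On input $(i,\mathbf w_j)$, the device of Agent$_j$ measures its qubits accordingly and outputs the parity $b_j$ of the outcomes. The agent returns $b_j$ under the pad.
3. With $a$ Alice's $i$-th output and $\wedge$ the bitwise product, the test is passed if
$$a\oplus b_0\oplus\dots\oplus b_{n-2}=\operatorname{sg}(\mathbf w):=|\mathbf g\wedge\mathbf w|/2\bmod2 .\tag{3.6}$$

The weight $|\mathbf g\wedge\mathbf w|$ is even because $\mathbf g\in W^\perp$. As $Y=\mathrm iXZ$, the product of the assigned observables is $(-1)^{\operatorname{sg}(\mathbf w)}X(\mathbf g)Z(\mathbf w)$. Ideal equipment therefore always passes. For the parity scheme, this is the $n$-player Mermin game and all agents use identical devices.

Enlarging the coalition only helps the adversary, who can simulate the added agents and their devices. So we may assume that the coalition $U$ and its complement $\bar U$ are both forbidden.

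**Lemma 2.** *Regard $\bar U$ as Bob and $U$ as Charlie, each answering with the parity of its members' answers. Then the test at any position is a mixture of copies of the game (3.3), up to local relabeling of answers.*

*Proof.* Choose sharings $\mathbf v,\mathbf v'$ of $\mathbf e$ that vanish on $U$ and on $\bar U$, respectively. The questions can be sampled as
$$\mathbf w=\mathbf w^0\oplus y\mathbf v\oplus z\mathbf v',$$
where $\mathbf w^0$ is a uniform sharing of zero and $y,z$ are independent uniform bits. Fix $\mathbf w^0$. Then $x=y\oplus z$, the questions of $\bar U$ depend only on $y$, and those of $U$ depend only on $z$.

On $W$ we have
$$\operatorname{sg}(\mathbf w\oplus\mathbf w')=\operatorname{sg}(\mathbf w)+\operatorname{sg}(\mathbf w')+|\mathbf g\wedge\mathbf w\wedge\mathbf w'| \pmod 2 .$$
The vectors $\mathbf v,\mathbf v'$ overlap only in Alice's coordinate $\mathbf e$, so $|\mathbf g\wedge\mathbf v\wedge\mathbf v'|=1$. Hence $\operatorname{sg}(\mathbf w)$ equals $yz$ plus an affine function of $y$ and $z$. Bob and Charlie absorb the affine part into their answers. $\blacksquare$

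### 3.3 Security against general attacks

**Theorem 1.** *Let $W$ be balanced, $\kappa=-\eta'(f_0)$, $0<\varepsilon<1$ and $0<\theta\le\frac12$. Then DEQSS$_n$ is $\varepsilon$-secret whenever*
$$m+\lambda\le kN\Big(\eta(f_0)-5\gamma-2\theta-\frac{\kappa\log(1/\varepsilon)}{\theta\,T}\Big).\tag{3.7}$$

Neither $n$ nor the number of possible coalitions enters (3.7). Also, the last term depends on $T$ rather than $N$, so the number of tests need not grow with the secret.

We first analyze one position. Let $\rho\neq0$ be a positive operator on $\mathsf{ABE}$, taken just before Alice's $i$-th input, and let $\sigma$ be a state on $\mathsf E$ whose support contains that of $\rho_{\mathsf E}$. Put $V=\mathcal Q(\rho_{\mathsf E}\|\sigma)$ and define
$$\tau=V^{-1/\alpha}\sigma^{-\delta/2}\rho\,\sigma^{-\delta/2},\qquad \pi=\tau_{\mathsf E}^{\alpha},\qquad \hat\rho=\pi^{\delta/2}\tau\,\pi^{\delta/2}.$$
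The *tilted state* $\hat\rho$ is normalized and has marginal $\pi$ on $\mathsf E$. Let $f(\rho)$ be the least probability of failing the test at position $i$ on $\hat\rho$. Here the honest players' devices use their actual measurements, and the minimum is over measurements of $\mathsf E$ that depend on the coalition's questions $\mathbf w_U$.

Let $\rho^a$ result from input 0 and output $a$ of Alice's device. The definitions give $\mathcal Q(\rho^a_{\mathsf E}\|\sigma)=V\mathcal Q(\hat\rho^{\,a}_{\mathsf E}\|\pi)$. Some game in the mixture of Lemma 2 is lost on $\hat\rho$ with probability at most $f(\rho)$, so Lemma 1 yields
$$\sum_a\mathcal Q(\rho^a_{\mathsf E}\|\sigma)\le V\big(1-\delta\,\eta(f(\rho))\ln2+\delta^2\big).\tag{3.8}$$
The next lemma shows that the same number $f(\rho)$ controls the real test, even though the adversary disturbs her own system when she answers.

**Lemma 3.** *Let the adversary answer the test with any instrument depending on $\mathbf w_U$. For questions $\mathbf w$, let $\rho^{\rm pass}$ and $\rho^{\rm fail}$ be the resulting operators on $\mathsf E$. Let $\sigma'$ be the image of $\sigma$ under the instrument, summed over its outcomes. Then*
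$$\mathbb E_{\mathbf w}\big[\mathcal Q(\rho^{\rm pass}\|\sigma')+(1-\theta)\,\mathcal Q(\rho^{\rm fail}\|\sigma')\big]\le V\big(1-\theta(1-\delta)f(\rho)\big).\tag{3.9}$$

*Proof.* Scale $\rho$ so that $V=1$, and restrict $\mathsf E$ to the support of $\sigma$. By (F1) and (F2), the two values of $\mathcal Q$ sum to at most 1. It therefore suffices to prove
$$\mathbb E_{\mathbf w}\mathcal Q(\rho^{\rm pass}\|\sigma')\le1-(1-\delta)f(\rho).$$

Fix $\mathbf w_U$, and let $\mathcal N_c$ be the part of the instrument in which the coalition's answers have parity $c$. Define
$$\Lambda_c(M)=\sigma'^{-\delta/2}\mathcal N_c(\sigma^{\delta/2}M\sigma^{\delta/2})\,\sigma'^{-\delta/2},\qquad\Lambda=\Lambda_0+\Lambda_1 .$$
By (F1), $\|\Lambda(M)\|_\alpha\le\|M\|_\alpha$ for $M\ge0$. Put $G_c=\Lambda_c^\dagger\big(\Lambda(\tau_{\mathsf E})^{\alpha-1}\big)$ and $G=G_0+G_1$. The exponent conjugate to $\alpha$ is $1/\delta$, and $\|\tau_{\mathsf E}\|_\alpha=1$. Hölder's inequality thus gives $\operatorname{Tr}MG\le\|M\|_\alpha$ for all $M\ge0$, and by duality
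$$\operatorname{Tr}G^{1/\delta}\le1 .\tag{3.10}$$
Write $G_c=G^{1/2}E_cG^{1/2}$ for a measurement $\{E_0,E_1\}$.

Let $O_c$ be the measurement operator on $\mathsf{AB}$ for the event that the parity $c$ would pass, averaged over $\mathbf w$ given $\mathbf w_U$. Put $\Pi=\sum_cO_c\otimes E_c$, so $0\le\Pi\le I$. Let $\psi$ purify $\hat\rho$. Then $\pi^{-\delta/2}\psi$ purifies $\tau$. Since $\sigma'^{-\delta/2}\rho^{\rm pass}\sigma'^{-\delta/2}\le\Lambda(\tau_{\mathsf E})$, (F2) gives
$$\mathbb E\big[\mathcal Q(\rho^{\rm pass}\|\sigma')\,\big|\,\mathbf w_U\big]\le\sum_c\operatorname{Tr}\tau\,(O_c\otimes G_c)=\|F(\delta)\|^2,$$
where
$$F(\zeta)=\Pi^{1/2}\,G^{\zeta/(2\delta)}\,\pi^{-\zeta/2}\,\psi .$$

The function $F$ is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. On the line $\operatorname{Re}\zeta=1$, the marginal of $\pi^{-\zeta/2}\psi$ on $\mathsf E$ is a projector, so $\|F\|^2\le1$ by (3.10). On the line $\operatorname{Re}\zeta=0$, the operator $J=G^{\zeta/(2\delta)}\pi^{-\zeta/2}$ is a contraction on $\mathsf E$, so $\{J^\dagger E_cJ\}$ can be completed to a measurement. There $\|F\|^2\le p(\mathbf w_U)$, the best passing probability on $\hat\rho$ given $\mathbf w_U$.

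Hadamard's three-lines theorem now gives
$$\|F(\delta)\|^2\le p(\mathbf w_U)^{1-\delta}\le1-(1-\delta)\big(1-p(\mathbf w_U)\big).$$
The average of $1-p(\mathbf w_U)$ is $f(\rho)$. $\blacksquare$

*Proof of Theorem 1.* Choose $\alpha$ so that
$$\delta=\frac{\log(1+\gamma\theta)}{k\kappa}.$$
Since $\kappa>4$, we have $\gamma\theta/(k\kappa)\le\delta\le\gamma/3$. Put $\eta_0=\eta(f_0)+\kappa f_0$. By convexity, $\eta(f)\ge\eta_0-\kappa f$ on $[0,1]$, and in particular $\eta_0\le1$. Only accepted runs enter (3.2), so we may let all $N$ blocks run, with private test messages, and postpone any abort to the end.

*The potential.* After any number of blocks, let $u$ list Alice's random choices. Let the record $o$ contain her $k$ outputs from each key block. From a test at position $i$, let it contain her first $i-1$ outputs and the verdict. Given $u$, let $\rho^{u,o}$ be the subnormalized state of $\mathsf{ABE}$ with record $o$, and put $\sigma^u=\sum_o\rho^{u,o}_{\mathsf E}$. With $N_{\rm key}$ and $N_{\rm fail}$ counting the key blocks and failed tests so far, define
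$$\Phi=\mathbb E_u\sum_o2^{\delta k(\eta_0-2\delta)N_{\rm key}}\,(1-\theta)^{N_{\rm fail}}\,\mathcal Q(\rho_{\mathsf E}^{u,o}\|\sigma^u).\tag{3.11}$$
Initially $\Phi=1$. We show that no block increases it.

*One block.* Whatever the adversary does apart from answering a test, including her preparation in Phase 0, acts on the marginals on $\mathsf E$ as a channel independent of $o$. By (F1), this does not increase $\Phi$.

Now fix $u$ and $o$ after Phase 0. Let $\rho^{a_1\dots a_i}$ result from giving Alice's device $i$ zero inputs, and put
$$V_i=\sum_{a_1,\dots,a_i}\mathcal Q(\rho_{\mathsf E}^{a_1\dots a_i}\|\sigma^u).$$
By (F2), $V_i\le V_0$. Let $f_i$, for $1\le i\le k$, be the average of $f(\rho^{a_1\dots a_{i-1}})$ with weights proportional to the terms of $V_{i-1}$. Let $\bar f=\frac1k\sum_{i=1}^k f_i$.

From (3.8), the tangent bound on $\eta$ and $1+s\le e^s$, we get $V_i\le V_{i-1}2^{-\delta(\eta_0-\kappa f_i-2\delta)}$. A key block therefore multiplies the term $(u,o)$ of $\Phi$ by at most
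$$2^{\delta k\kappa\bar f}=(1+\gamma\theta)^{\bar f}\le1+\gamma\theta\bar f .$$

In a test at position $i$, Alice's device first receives $i-1$ zeros, exactly as in a key block. The other parties act on other systems, so their operations can be placed afterwards. Lemma 3 thus applies to the same operators $\rho^{a_1\dots a_{i-1}}$, and bounds their total contribution by $V_{i-1}(1-\theta(1-\delta)f_i)$. After averaging over $i$, a test block multiplies the term by at most $1-\theta(1-\delta)\bar f$.

Combining the two cases and using $\delta\le\gamma$,
$$(1-\gamma)(1+\gamma\theta\bar f)+\gamma\big(1-\theta(1-\delta)\bar f\big)=1-\gamma\theta(\gamma-\delta)\bar f\le1 .$$
Hence $\Phi\le1$ after $N$ blocks.

*Accepted runs.* In these, $(1-2\gamma)N\le N_{\rm key}\le N$ and $N_{\rm fail}\le f_0\gamma N$. The inequalities $-\ln(1-\theta)\le\theta(1+\theta)$ and $\ln(1+s)\ge s/(1+s/2)$ give
$$-\gamma\log(1-\theta)\le(1+\theta)(1+\gamma\theta/2)\,\delta k\kappa\le(1+2\theta)\,\delta k\kappa .$$
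Since $\kappa f_0\le\eta_0\le1$, the weight of an accepted term in (3.11) is at least $2^{\delta kN\beta}$, where $\beta=\eta(f_0)-2\gamma-2\delta-2\theta$. Therefore
$$\mathbb E_u\sum_{o:\,(u,o)\text{ accepted}}\mathcal Q(\rho^{u,o}_{\mathsf E}\|\sigma^u)\le2^{-\delta kN\beta}.\tag{3.12}$$

*Extraction.* Exactly $2T$ blocks do not contribute to $\mathbf a$, and each adds at most $k$ bits to $o$. By (F2), merging the accepted records with the same $\mathbf a$ multiplies the sum by at most $2^{2Tk(\alpha-1)}$.

Next fix $M_1,M_2$, append the syndrome and tag to $\mathsf E$, and replace $\sigma^u$ by $\sigma^u\otimes2^{-\lambda}I$. As the appended string is a function of $\mathbf a$, this multiplies the sum by $2^{\lambda(\alpha-1)}$.

Apply (F4) for each $u$, and then Jensen's inequality and (3.12). Using $(1-\delta)\beta\ge\beta-\delta$ and $3\delta\le\gamma$, the distance in (3.2) is at most
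$$2^{\delta(m+\lambda+2Tk)}\,2^{-\delta(1-\delta)kN\beta}\le2^{-\delta\,[\,kN(\eta(f_0)-5\gamma-2\theta)-m-\lambda\,]} .$$
By (3.7) and $\delta\ge\theta T/(kN\kappa)$, this is at most $\varepsilon$. $\blacksquare$

### 3.4 Extensibility in the presence of noise

Suppose now that everyone is honest and that the qubits leaving the source suffer independent noise. Each is lost with probability $\ell$, which the receiving device notices. A surviving qubit is replaced by $I/2$ with probability $2q$, where $q<\frac12$, so any Pauli outcome is flipped with probability $q$. Put
$$f_A=(1-\ell)q+\frac\ell2,\qquad R_{\rm key}=\eta(f_A)-h(f_A),\qquad R_{\rm code}=2(1-\ell)(1-h(q))-1 .$$
Here $f_A$ is the error rate of an unencoded qubit when a loss is answered by a random bit.

Theorem 1 requires sequential inputs only from Alice. An agent receives one question per block, so he may measure a whole codeword in a single basis. The next lemma supplies suitable codes, by the argument of Calderbank and Shor [24] adapted to three bases.

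**Lemma 4.** *Let $0<R'<R_{\rm code}$. There is $c_0>0$ such that, for all odd $k_0$ and odd $L\ge k_0/R'$, one can encode $k_0$ qubits into $L$ qubits with the following property. For each $P\in\{X,Y,Z\}$, measuring the noisy qubits in the basis $P$ and decoding classically gives the outcomes of $P$ on all $k_0$ logical qubits, except with probability at most $3e^{-c_0L}$.*

*Proof.* Since $L$ is odd, the even-weight vectors of $\mathbb F_2^L$ form a nondegenerate symplectic space under the dot product, complementary to the all-ones vector $\mathbf 1$. Let $\mathcal C$ be a uniformly random isotropic subspace of it, of dimension $d=(L-k_0)/2$. The symplectic group is transitive on nonzero vectors, and $\mathbf 1\in\mathcal C^\perp$. So every $\mathbf v\notin\{\mathbf 0,\mathbf 1\}$ satisfies
$$\Pr[\mathbf v\in\mathcal C^\perp]=\frac{2^{L-1-d}-1}{2^{L-1}-1}\le2^{-d}.\tag{3.13}$$

The dot product on $\mathcal C^\perp/\mathcal C$ is nondegenerate, and it is not alternating because $\mathbf 1\cdot\mathbf 1=1$. Such a form has an orthonormal basis $\mathbf u_1,\dots,\mathbf u_{k_0}$ [28]. Take the code with stabilizers $X(\mathbf c),Z(\mathbf c)$ for $\mathbf c\in\mathcal C$, and logical operators $X(\mathbf u_j),Z(\mathbf u_j)$. Up to known signs, $Y(\mathbf c)$ is a stabilizer and $Y(\mathbf u_j)$ is a logical $Y$. Record a zero for each lost qubit. In each basis, the outcomes then reveal the error vector modulo $\mathcal C^\perp$, and knowledge of the error vector gives the logical outcomes.

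Choose $\nu>0$ with $q+\nu<\frac12$ and
$$b:=(1-\ell-\nu)(1-h(q+\nu))>(1+R')/2 .$$
Call a vector a *candidate* if its relative weight on the surviving positions is at most $q+\nu$. By Hoeffding's inequality, apart from two events of exponentially small probability, at least $(1-\ell-\nu)L$ qubits survive and the true error is a candidate. There are then at most $2^{L(1-b)}$ candidates, and no two differ by $\mathbf 1$.

The set of differences between the candidates and the true error depends only on the losses and flips. By (3.13), some nonzero difference lies in $\mathcal C^\perp$ with probability at most $2^{L(1-b)-d}\le2^{-L(b-(1+R')/2)}$. Otherwise the error is identified uniquely. The bad event is the same for all three bases, and some fixed $\mathcal C$ does at least as well as the average. $\blacksquare$

**Theorem 2.** *Suppose $R_{\rm code}>0$, and let $\xi>0$ and $0<\varepsilon\le\frac12$. For every balanced scheme there is $m_0=O(r\log D\log(1/\varepsilon))$ such that, for all $m\ge m_0$, DEQSS$_n$ has an $\varepsilon$-secret, $\varepsilon$-correct and $\varepsilon$-complete implementation. The players perform only single-qubit Pauli measurements, and the pad of Agent$_j$ has $O((r_j+1)\log(1/\varepsilon))$ bits. The numbers of qubits sent per secret bit can be bounded as follows.*

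*(a) If $R_{\rm key}>0$, they are at most*
$$\frac{1+\xi}{R_{\rm key}}\ \text{ for Alice},\qquad \frac{r_j}{r}\cdot\frac{1+\xi}{R_{\rm key}R_{\rm code}}\ \text{ for Agent}_j .$$

*(b) With no condition on $R_{\rm key}$, they are $O(1)$ for Alice and at most $\frac{r_j}r\cdot\frac{1+\xi}{R_{\rm code}}$ for Agent$_j$.*

*All implied constants depend only on $q,\ell,\xi$. If $q=\ell=0$, part (a) holds without encoding.*

*Proof.* (a) Take a small $\nu\in(0,\frac13]$, to be fixed in terms of $q,\ell,\xi$, and put $R'=(1-\nu)R_{\rm code}$. Let $k_0$ be the least odd integer with $k_0\ge2/\nu$ and $3De^{-c_0k_0}\le\nu$. Let $L$ be the least odd integer with $L\ge k_0/R'$. Then $k_0=O(\log D)$ and $L/k_0\le1/R'+\nu$.

In each block the source prepares $|\Psi_W\rangle^{\otimes k_0}$. For each of the $D$ share coordinates, it encodes the $k_0$ corresponding qubits by Lemma 4. Alice's qubits are left unencoded. In a key block, the agents' devices measure all codewords in the $X$ basis. In a test block, they measure each codeword in the basis assigned to its coordinate, skip those assigned $I$, and use only the decoded outcome for the tested copy.

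All decodings in a block succeed except with probability $\nu$. Hence a test fails with probability at most $f_A+\nu$. The same number bounds the expected fraction of errors in an authorized set's estimate of a key block. Without noise, these statements already hold for $k_0=L=1$.

Set $f_0=f_A+2\nu$ and $\theta=\nu$. Choose an integer $T=O(\log(1/\varepsilon))$ with
$$\kappa\log(1/\varepsilon)\le\nu^2T,\qquad e^{-\nu^2T/3}\le\varepsilon/4,\qquad T\ge2\log(1/\varepsilon)+4 .$$
Put $R_\nu=\eta(f_0)-h(f_0)-9\nu$, which is positive for small $\nu$. Let $m_0=kT/\nu$ and $N=\lceil m/(kR_\nu)\rceil$. Then $\gamma\le\nu$.

Give the syndrome $\lceil Kh(f_0)+\log(4/\varepsilon)\rceil$ bits and the tag $\lceil\log(1/\varepsilon)\rceil$ bits. Then $\lambda\le kN(h(f_0)+\nu)$, so (3.7) holds. This proves secrecy, and the tag gives correctness. Each pad needs at most $2T(r_j+1)$ bits.

An honest run can go wrong in four ways:

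* there are more than $2T$ tests;
* more than $f_0T$ tests fail;
* the estimate of $\mathbf a$ has more than $f_0K$ errors;
* another string within distance $f_0K$ of the estimate has the same syndrome.

Honest blocks are independent and $N-2T\ge T$, so the Chernoff and Hoeffding bounds give probability at most $e^{-\nu^2T/3}\le\varepsilon/4$ for each of the first three. A union bound over at most $2^{Kh(f_0)}$ strings gives $\varepsilon/4$ for the fourth. This proves completeness.

Alice is sent $kN\le m(1/R_\nu+\nu)$ qubits, and Agent$_j$ is sent $r_jLN=(r_j/r)(L/k_0)\,kN$. As $\nu\to0$ we have $R_\nu\to R_{\rm key}$ and $R'\to R_{\rm code}$, so a small enough $\nu$ gives the stated bounds.

(b) In addition, encode each of Alice's qubits separately, using Lemma 4 with one logical qubit and a constant length $L_A$ such that $3e^{-c_0L_A}\le\nu$. Her device can still answer the inputs one at a time. The argument of (a) applies with $f_A$ replaced by $\nu$, and now $R_\nu\to1$. Alice's count is multiplied by $L_A$. $\blacksquare$

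Without loss, part (a) applies for $q\le7.1\%$ and part (b) for $q\le11.0\%$. Without flips, part (b) applies for every $\ell<\frac12$. These figures are per qubit and hold for every $n$.

### 3.5 Comparison with unencoded GHZ tuples

**Proposition 1.** *Suppose the players receive $N$ copies of $|GHZ_n\rangle$ through the noise of Section 3.4, and Eve holds a purification. Allow them trusted devices, arbitrary local quantum operations, public discussion and $o(N)$ bits of initial key. If they share $m$-bit secrets with errors tending to zero, then*
$$\limsup_{N\to\infty}\frac mN\le\big((1-\ell)(1-2q)\big)^n .$$

*Proof.* Merge the agents into one party. Sharing a uniform message then produces an $m$-bit key between this party and Alice. The distillable key of a state is at most its relative entropy of entanglement $E_R$ [29]. The initial key can be replaced by $o(N)$ Bell pairs, which by subadditivity of $E_R$ do not affect the bound on the rate.

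If any qubit of a GHZ tuple is lost or replaced by $I/2$, the tuple becomes fully separable. So the noisy tuple is a mixture of $|GHZ_n\rangle$, with weight $((1-\ell)(1-2q))^n$, and a separable state. The measure $E_R$ is convex, equals 1 on $|GHZ_n\rangle$, and vanishes on separable states. $\blacksquare$

For $q=\ell=0$ the bound is 1, which Theorem 2(a) approaches. For any fixed nonzero noise with $R_{\rm code}>0$, the bound decays exponentially in $n$, while the cost per player in Theorem 2 stays constant. No noisy preprocessing, postselection or advantage distillation on unencoded tuples can close this gap.

## 4 Discussion and conclusions

For the parity scheme, DEQSS$_n$ retains the attractive features of [5]: identical agents, a noiseless rate approaching one bit per GHZ tuple, and a release controlled by the spymaster. It adds security against dishonest agents who control the source and have built the devices. It also extends to all linear schemes, with a noise tolerance that does not shrink as agents are added.

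As an example, suppose Alice has 999 agents who must all cooperate, with $q=1\%$ and no loss. The formulas give $R_{\rm key}\approx0.777$ and $R_{\rm code}\approx0.838$. For long secrets, Alice needs fewer than 1.3 qubits per bit and each agent fewer than 1.6. The same figures hold if any 600 agents are to suffice. Separate key distribution would cost Alice at least 999 qubits per bit. By Proposition 1, unencoded GHZ tuples would cost every player at least $0.98^{-1000}>5\times10^8$ qubits per bit.

These gains have a price. The devices must store a block until Alice's announcement arrives. The honest source must prepare stabilizer states on $O(n\log n)$ qubits for the parity scheme, and Theorem 2 models noise only after this preparation, although secrecy holds for any source. For a few players and low noise, unencoded tuples may remain the simpler choice. Our reconciliation uses a random matrix and is not computationally efficient, but an efficient code can replace it, since Theorem 1 depends only on the length of the syndrome.

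The model also has limits. The coalition is fixed in advance, a double agent can force an abort, and we do not treat agents who alter their shares after seeing the release. As usual in device-independent cryptography, composability assumes that the devices are not later reused in a way that leaks their memory [30]. Adaptive corruption, and a version with the same costs but no storage, are natural directions for future work.

## References

[1] R. M. J. Brooks et al., "High-rate multipartite quantum secret sharing with composable security," arXiv:2609.13367, 2026.

[2] M. Hillery, V. Bužek and A. Berthiaume, "Quantum secret sharing," *Phys. Rev. A* 59, 1829, 1999.

[3] A. Karlsson, M. Koashi and N. Imoto, "Quantum entanglement for secret sharing and secret splitting," *Phys. Rev. A* 59, 162, 1999.

[4] J. Memmen, J. Eisert and N. Walk, "Advantage of multi-partite entanglement for quantum cryptography over long and short ranged networks," arXiv:2312.13376.

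[5] M. Ampatzis and T. Andronikos, "A symmetric extensible protocol for quantum secret sharing," arXiv:2204.13397, 2022.

[6] S. Gogioso, "Device-independent quantum secret sharing using Mermin-type contextuality," arXiv:1510.05044, 2015.

[7] S. Roy and S. Mukhopadhyay, "Device-independent quantum secret sharing in arbitrary even dimensions," *Phys. Rev. A* 100, 012319, 2019.

[8] E. Woodhead, B. Bourdoncle and A. Acín, "Randomness versus nonlocality in the Mermin-Bell experiment with three parties," *Quantum* 2, 82, 2018.

[9] M. G. M. Moreno, S. Brito, R. V. Nery and R. Chaves, "Device-independent secret sharing and a stronger form of Bell nonlocality," *Phys. Rev. A* 101, 052339, 2020.

[10] G. Murta and F. Baccari, "Self-testing with dishonest parties and device-independent entanglement certification in quantum networks," arXiv:2305.10587, 2023.

[11] Q. Zhang et al., "Device-independent quantum secret sharing with noise preprocessing and postselection," *Phys. Rev. A* 110, 042403, 2024; "Device-independent quantum secret sharing with advanced random key generation basis," *Phys. Rev. A* 111, 012603, 2025.

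[12] S. Majhi and G. Paul, "Device independent quantum secret sharing using multiparty pseudo-telepathy game," arXiv:2512.09699, 2025.

[13] Y.-H. Yang et al., "Device-independent quantum secret sharing protocol enhanced by advantage distillation," arXiv:2605.21880, 2026.

[14] A. Smith, "Quantum secret sharing for general access structures," arXiv:quant-ph/0001087, 2000.

[15] N. D. Mermin, *Phys. Rev. Lett.* 65, 1838, 1990; D. P. DiVincenzo and A. Peres, *Phys. Rev. A* 55, 4089, 1997.

[16] A. Acín et al., "Device-independent security of quantum cryptography against collective attacks," *Phys. Rev. Lett.* 98, 230501, 2007.

[17] J. Ribeiro, G. Murta and S. Wehner, *Phys. Rev. A* 97, 022307, 2018; F. Grasselli, G. Murta, H. Kampermann and D. Bruß, *PRX Quantum* 2, 010308, 2021.

[18] T. A. Hahn, A. Philip, E. Y.-Z. Tan and P. Brown, "Analytic Rényi entropy bounds for device-independent cryptography," arXiv:2507.07365, 2025.

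[19] C. A. Miller and Y. Shi, *SIAM J. Comput.* 46, 1304, 2017; Y. Zhang, H. Fu and E. Knill, *Phys. Rev. Research* 2, 013016, 2020.

[20] F. Dupuis, O. Fawzi and R. Renner, "Entropy accumulation," arXiv:1607.01796; T. Metger, O. Fawzi, D. Sutter and R. Renner, "Generalised entropy accumulation," arXiv:2203.04989.

[21] S. Beigi, "Sandwiched Rényi divergence satisfies data processing inequality," *J. Math. Phys.* 54, 122202, 2013; R. L. Frank and E. H. Lieb, *J. Math. Phys.* 54, 122201, 2013.

[22] F. Dupuis, "Privacy amplification and decoupling without smoothing," arXiv:2105.05342.

[23] I. Šupić, D. Cavalcanti and J. Bowles, "Device-independent certification of tensor products of quantum states using single-copy self-testing protocols," *Quantum* 5, 418, 2021.

[24] A. R. Calderbank and P. W. Shor, *Phys. Rev. A* 54, 1098, 1996; A. Steane, *Proc. R. Soc. A* 452, 2551, 1996; P. W. Shor and J. Preskill, *Phys. Rev. Lett.* 85, 441, 2000; L. Jiang et al., *Phys. Rev. A* 79, 032325, 2009.

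[25] A. Shamir, "How to share a secret," *Commun. ACM* 22, 612, 1979; M. Ito, A. Saito and T. Nishizeki, "Secret sharing scheme realizing general access structure," *IEEE Globecom*, 1987.

[26] H. Epstein, "Remarks on two theorems of E. Lieb," *Commun. Math. Phys.* 31, 317, 1973.

[27] C. Portmann and R. Renner, "Security in quantum cryptography," *Rev. Mod. Phys.* 94, 025008, 2022.

[28] A. A. Albert, "Symmetric and alternate matrices in an arbitrary field, I," *Trans. Amer. Math. Soc.* 43, 386, 1938.

[29] K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, "Secure key from bound entanglement," *Phys. Rev. Lett.* 94, 160502, 2005.

[30] J. Barrett, R. Colbeck and A. Kent, "Memory attacks on device-independent quantum cryptography," *Phys. Rev. Lett.* 110, 010503, 2013.
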